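\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{introprop}{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{K^{\infty}}
\newcommand{\Ainf}{A_{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Trees, discs and the $\Ainf$--Deligne conjecture]
{Trees, an open cover of the little discs and a short solution to the
$\Ainf$--Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaufmann and Schwell that the little
discs operad has a minimal cell model whose chains act on the Hochschild
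cochains of any $\Ainf$ algebra. The trees which index the cells also index a
cover of the space of little discs by contractible open sets. The trees whose
open sets contain a given singular simplex form a subcomplex which is empty or
collapses to a point. These two facts yield the homotopy equivalence together
with a zig--zag of two quasi--isomorphisms of operads over $\Z$. No cacti and
no recognition principle are used.
\end{abstract}

\maketitle

\section*{Introduction}

Deligne asked whether the Gerstenhaber structure \cite{G} on Hochschild
cohomology comes from an action of chains of the little discs operad $D$ on
Hochschild cochains. For an $\Ainf$ algebra, the operations that can be written
down with braces and structure maps form the minimal operad $\M$ of Kontsevich
and Soibelman \cite{KS}. This operad has a basis of black and white trees and
acts by its construction. The difficulty is to relate it to the discs.
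Kaufmann and Schwell \cite{KSch} proved that $\M$ is the operad of cellular
chains of a \emph{cell model} for $D$. That is, there are CW complexes homotopy
equivalent to the spaces $D(n)$, with cellular chains $\M(n)$, such that the
equivalences induce an isomorphism of operads on homology.

We reprove their theorem in the following form, in which the comparison
respects the compositions already on the chain level. We write $CC_*$ for
cellular chains and $C_*$ for normalized singular chains, both over $\Z$. As in
\cite{KSch}, all arities are at least one.

\begin{mainthm}
There is a cell model $\K$ for the little discs with $CC_*(\K)=\M$, whose
closed cells are products of associahedra and cyclohedra. More precisely, there
are $\mathbb S_n$--equivariant cellular maps
\[
\K(n)\longleftarrow E(n)\longrightarrow |\Sing D(n)|
\]
which are homotopy equivalences and induce quasi--isomorphisms of dg--operads
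\[
\M\longleftarrow CC_*(E)\longrightarrow C_*(D).
\]
The operad $CC_*(\K)$ acts on the Hochschild cochains of every $\Ainf$ algebra,
and the induced action of $H_*(D)$ on Hochschild cohomology is the standard
one. The model is minimal: its cells correspond bijectively to the operations
formed by inserting the given cochains into each other and into the structure
maps.
\end{mainthm}

The proof consists of five propositions, the last of which is quoted. In them,
$\tau$ runs through the trees with $n$ white vertices.

\begin{introprop}\label{pcells}
The trees index the cells $C(\tau)$ of a regular CW complex $\K(n)$. These
cells are products of associahedra and cyclohedra, and $CC_*(\K(n))=\M(n)$
equivariantly.
\end{introprop}

\begin{introprop}\label{pcover}
The trees index a cover of $D(n)$ by contractible open sets $U_\tau$,
compatible with relabelling. If $C(\sigma)$ is a face of $C(\tau)$, then
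$U_\tau\subset U_\sigma$. If $\rho$ is a summand of $\tau\circ_a\tau'$, then
$U_\tau\circ_aU_{\tau'}\subset U_\rho$.
\end{introprop}

\begin{introprop}\label{pcollapse}
Let $Y\subset D(n)$ be nonempty and connected. Then the subcomplex
$L[Y]=\bigcup_{\tau:\,Y\subset U_\tau}C(\tau)$ is empty or contractible.
\end{introprop}

\begin{introprop}\label{pcompare}
Both projections of
\[
E(n)=\bigcup_\tau C(\tau)\times|\Sing U_\tau|\ \subset\ \K(n)\times|\Sing D(n)|
\]
are homotopy equivalences, and on cellular chains they are morphisms of
dg--operads.
\end{introprop}

\begin{introprop}[\cite{KS}]\label{paction}
Evaluation of trees by braces is an action of the dg--operad $\M$ on the
Hochschild cochains of any $\Ainf$ algebra.
\end{introprop}

Proposition \ref{pcompare} is a formal consequence of the two before it, since
the fibres of one projection are the $|\Sing U_\tau|$ and those of the other
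are complexes $L[Y]$. The main step is Proposition \ref{pcollapse}. It rests on
the fact that the places where a new leaf can be attached to a planar tree form
an interval.

We take three things from the literature: the construction of $\M$ with its
action, the fact that associahedra and cyclohedra are polytopes, and the
theorem on small singular simplices. Each is stated where it is used. The rest
is textbook topology of CW complexes. Cohen's description of $H_*(D)$ serves
only to say what the standard operations are.

The proof in \cite{KSch} subdivides $\K$ by means of a new decomposition of the
cyclohedron and retracts it onto normalized spineless cacti. It then invokes
the equivalence of cacti with little discs \cite{K1,K2}, which depends on
Fiedorowicz's recognition principle. One can instead reduce to the associative
case as treated in \cite{MS,BF}, where the comparison passes through Berger's
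complete graph operad \cite{B}; see also \cite{BM}. Direct comparisons of cacti
with configuration spaces are given in \cite{KZ,S}. The argument of \cite{KS}
uses a free resolution of $\M$ and compactified configuration spaces. Dolgushev
and Willwacher \cite{DW2} compute $H_*(\M)$ combinatorially by a spectral
sequence, in characteristic zero and without a cell model. The proof below
needs none of these intermediate models or computations.

Several of our ingredients have a history. The complex $\K$ and the description
of its cells are those of \cite{KSch}. The idea of using the two partial orders
on the vertices of a tree to define a contractible set of configurations is due
to Kontsevich and Soibelman \cite[\S7]{KS}; see also \cite[\S8]{DTT}. Our sets
differ from theirs in being open and in growing as one passes to a face.
Comparing operads through contractible pieces is the method of \cite{B,MS,BF},
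and the use of the two projections of a relation goes back to Dowker \cite{Do}.
Induction by forgetting one point is of course modelled on \cite{FN}. Our
contribution is the choice of the cover together with Proposition
\ref{pcollapse}, which allows trees and discs to be compared directly.

In \S\ref{trees} we recall the trees and the operad $\M$, and in
\S\ref{polytopes} we prove Proposition \ref{pcells}. Propositions
\ref{pcover}--\ref{pcompare} are proved in \S\ref{discs}, and
\S\ref{deligne} completes the proof of the Main Theorem. The appendix, which is
not needed for that proof, shows that the same propositions give a topological
quasi--operad structure on $\K$ which induces the compositions of $\M$.

\section{Trees and the minimal operad}\label{trees}

\subsection{Trees}
We index operads by nonempty finite sets $S$, and write $n$ for
$\{1,\dots,n\}$.

\begin{df}
Let $\T(S)$ be the finite set of planar rooted trees with black and white
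vertices, in which the white vertices are labelled bijectively by $S$ and each
black vertex has at least two incoming edges. Writing $|v|$ for the number of
incoming edges of $v$, we set
\[
\dim\tau=\sum_{v\text{ white}}|v|+\sum_{v\text{ black}}(|v|-2).
\]
\end{df}

Trees grow upwards, and all their leaves are white. The lowest vertex is given
an outgoing edge with a free end, the \emph{stem}, which is never contracted.
Up to this convention for the root, these are the stable trees of \cite{KSch}.

We write $\sigma\le\tau$, and call $\sigma$ a \emph{face} of $\tau$, if $\tau$
arises from $\sigma$ by contracting edges without identifying two white
vertices. A merged vertex is white, with the same label, if it contains a white
vertex, and is black otherwise. Each contracted edge raises the dimension by
one.

\subsection{The contour and two partial orders}
Walk around a tree from the left side of the stem to its right side. The walk
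passes alternately along sides of edges and through angles at vertices, giving
the \emph{contour}
\begin{equation}\label{contour}
s_0,\ \alpha_1,\ s_1,\ \dots,\ \alpha_N,\ s_N .
\end{equation}
A vertex $v$ has $|v|+1$ angles. It determines the segment of the contour which
runs from the left to the right side of its outgoing edge. For distinct
vertices, $i$ is \emph{below} $j$ if the segment of $i$ contains that of $j$,
that is, if $i$ lies on the path from $j$ to the stem. We say that $i$ is
\emph{left of} $j$ if the segment of $i$ ends before that of $j$ begins. Both
relations are strict partial orders, and two distinct vertices are comparable
in exactly one of them.

If edges are contracted and the vertices $i,j$ have distinct images
$\bar\imath,\bar\jmath$, then
\begin{equation}\label{orders}
i\text{ below }j\ \Longrightarrow\ \bar\imath\text{ below }\bar\jmath,
\qquad
\bar\imath\text{ left of }\bar\jmath\ \Longrightarrow\ i\text{ left of }j.
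\end{equation}
Indeed, contraction preserves paths to the stem, as well as the order in which
the contour passes the sides of the surviving edges.

\subsection{The dg--operad $\M$}\label{operad}
We recall the definition from \cite[\S5]{KS}; the signs are spelled out in
\cite[\S\S7--9]{DW1} and \cite[\S3]{DW2}. The group $\M(S)$ is free on $\T(S)$
and graded by dimension. Its differential and compositions are
\begin{equation}\label{M}
\partial\tau=\sum_{\substack{\sigma<\tau\\ \dim\sigma=\dim\tau-1}}\pm\sigma,
\qquad\qquad
\tau\circ_a\tau'=\sum\pm\rho .
\end{equation}
The \emph{summands} $\rho$ are obtained by putting $\tau'$ in place of the
white vertex $a$ and attaching the incoming branches of $a$ to angles of
$\tau'$, in all ways that preserve their order along the contour. Thus $\rho$
contains $\tau'$ as a subtree, and contracting this subtree to a vertex $a$
gives back $\tau$.

We need little about the signs. Let $\mu$ and $\mu_3$ be the black corollas
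with two and three leaves, labelled in order, and let $\beta$ be the tree with
just two vertices, $1$ below $2$. Then
\begin{equation}\label{low}
\partial\beta=\pm(\mu-\mu^{\rm op}),\qquad
\partial\mu_3=\pm(\mu\circ_1\mu-\mu\circ_2\mu),
\end{equation}
where ${\rm op}$ exchanges the labels. The trees of dimension $0$ are the
iterated composites of $\mu$, and we take these composites as the generators in
degree $0$. Define $\eps:\M(S)\to\Z$ to be $1$ on them and $0$ in positive
degrees. Then $\eps(x\circ_ay)=\eps(x)\eps(y)$. A tree of dimension $1$ is, up
to sign, a composite of copies of $\mu$ and one $\beta$ or $\mu_3$. Hence
$\eps\partial=0$ by \eqref{low}.

\section{Polytopes and the CW complex $\K$}\label{polytopes}

\subsection{Associahedra and cyclohedra}
The associahedron $K_k$ \cite{St} and the cyclohedron $W_k$ \cite{BT} are
convex polytopes of dimensions $k-2$ and $k-1$; see \cite{CD} for a realization
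of both. Their posets of nonempty faces consist of the partial bracketings of
$k$ letters placed on a line and on a circle respectively, ordered by removal
of brackets.

In terms of trees, the faces of $K_k$ are the planar trees with $k+1$ given
cyclically ordered legs whose vertices are black and at least trivalent. The
faces of $W_k$ are the planar trees with $k$ such legs and one white vertex, of
any positive valence, whose other vertices are black and at least trivalent.
To read off the cyclic bracketing, hang the tree from its white vertex and put
one bracket for each black vertex. In both cases the order is contraction of
edges.

\subsection{The complex}
Let $\K(S)$ be the geometric realization of the poset $\T(S)$, and let
$C(\tau)$ be that of $\{\sigma:\sigma\le\tau\}$.

\begin{proof}[Proof of Proposition \ref{pcells}]
Different edges of a tree have different sets of labels above them, because
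every vertex is white or has at least two incoming edges. These sets do not
change when other edges are contracted. So for $\sigma\le\tau$ the set of
contracted edges is unique. A face of $\tau$ is therefore the same as an
independent choice, for each vertex of $\tau$, of a tree which contracts to
that vertex. It follows that $\{\sigma:\sigma\le\tau\}$ is the face poset of
\[
\prod_{v\text{ white}}W_{|v|+1}\times\prod_{v\text{ black}}K_{|v|}.
\]
Thus $C(\tau)$ is the barycentric subdivision of this polytope, and its
boundary is $\bigcup_{\sigma<\tau}C(\sigma)$. This gives the regular CW
structure.

We orient the cells by induction on $q=\dim\tau$, giving the vertices their
positive orientation. For $q\ge1$ the chain $\partial\tau$ of \eqref{M} is a
reduced cellular cycle of the sphere $\partial C(\tau)$, since $\eps\partial=0$
and $\partial^2=0$. Its coefficients are $\pm1$, so it generates
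$\widetilde H_{q-1}(\partial C(\tau))$. Hence exactly one orientation of
$C(\tau)$ has boundary $\partial\tau$. This identifies the complexes $\M(S)$
and $CC_*(\K(S))$, and by uniqueness the identification commutes with
relabelling.
\end{proof}

We give $CC_*(\K)$ the operad structure of $\M$, and identify a subcomplex of
$\K(S)$ with its set of trees.

\section{The complex $\K$ and its relation to the little discs}\label{discs}

\subsection{Configurations compatible with a tree}
Let $F(S)$ be the space of families $p=(p_i)_{i\in S}$ of distinct points
$p_i=(x_i,y_i)$ of $\R^2$.

\begin{df}\label{defV}
For $\tau\in\T(S)$, let $V_\tau$ be the set of $p\in F(S)$ such that for all
$i\ne j$:
\begin{enumerate}
\item[(a)] if $i$ is below $j$ in $\tau$, then $y_i<y_j$;
\item[(b)] if $y_i=y_j$ and $x_i<x_j$, then $i$ is left of $j$ in $\tau$.
\end{enumerate}
\end{df}

For example, $V_\beta$ is given by $y_1<y_2$, while $V_\mu$ only forbids $p_2$
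to lie on the horizontal ray to the left of $p_1$.

\begin{lem}\label{lemV}
The set $V_\tau$ is open and contractible, and $V_\tau\subset V_\sigma$ for
$\sigma\le\tau$.
\end{lem}

\begin{proof}
Condition (a) is open, and (b) removes the closed sets
$\{y_i=y_j,\ x_i\le x_j\}$ for which $i$ is not left of $j$. The inclusion
follows from \eqref{orders}.

Number the labels in the order in which the contour first meets them. The
numbers satisfy $\nu_i<\nu_j$ whenever $i$ is below or left of $j$. First move
each $x_i$ linearly to $\nu_i$, keeping the heights $y_i$ fixed. By (b), points
of equal height keep their order, so we stay in $V_\tau$. Then move each $y_i$
linearly to $\nu_i$. This preserves (a). If two points have equal height during
this motion, then by (a) neither label is below the other, so the one with the
smaller number is left of the other. Thus (b) holds too, and $V_\tau$ contracts
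to its point $((\nu_i,\nu_i))_{i\in S}$.
\end{proof}

\subsection{The open cover}
Let $D(S)$ be the space of families $c=(c_i)_{i\in S}$ of pairwise disjoint
closed round discs in the closed unit disc. The composite $c\circ_ac'$ is
formed by translating and dilating $c'$ into $c_a$. Allowing the discs to touch
gives an equivalent operad, as one sees by halving the radii. Put
\[
[c]=\prod_{i\in S}c_i\subset F(S),\qquad
U_\tau=\{c\in D(S):[c]\subset V_\tau\}.
\]

\begin{proof}[Proof of Proposition \ref{pcover}]
The definition commutes with relabelling. Since $[c]$ is compact, Lemma
\ref{lemV} shows that $U_\tau$ is open and that $U_\tau\subset U_\sigma$ for
$\sigma\le\tau$.

\emph{Covering.} The case $|S|=1$ is trivial. Otherwise, given $c$, let $\tau$
be a black corolla whose leaves are in weakly increasing order of the
$x$--coordinates of the centres. Condition (a) is empty. A horizontal line
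which meets two of the discs cuts out disjoint chords, whose midpoints have the
same $x$--coordinates as the centres. This gives (b), so $c\in U_\tau$.

\emph{Contractibility.} Let $B$ be the open unit disc and $V'=V_\tau\cap B^S$.
The homeomorphism
\[
B\to\R^2,\qquad (x,y)\mapsto\bigl(x/\sqrt{1-x^2-y^2},\ y/\sqrt{1-y^2}\bigr)
\]
preserves the order of heights and the order on each horizontal line. So
$V'\cong V_\tau$ is contractible. For $p\in V'$ let $r(p)$ be half the distance
from $p$ to $(\R^2)^S\setminus V'$ in the norm $\max_i|p_i|$. The map
$U_\tau\to V'$ which records the centres has a section, given by discs of
radius $r(p)$. We deform $U_\tau$ onto this section by first shrinking each
radius $r_i$ to $\min(r_i,r(p))$ and then enlarging it to $r(p)$.

\emph{Composition.} Let $c\in U_\tau$, $c'\in U_{\tau'}$ and
$p\in[c\circ_ac']$. We check (a) and (b) for two labels $i,j$ of $\rho$. If
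both belong to $\tau'$, they are related in $\rho$ as they are in $\tau'$, and
the conditions are invariant under translations and dilations. Otherwise they
have distinct images $\bar\imath,\bar\jmath$ in $\tau=\rho/\tau'$, with
$p_i\in c_{\bar\imath}$ and $p_j\in c_{\bar\jmath}$. The conditions for $\rho$
then follow from those for $\tau$ by \eqref{orders}.
\end{proof}

\subsection{Removing a leaf}
Let $|S|\ge2$ and $v\in S$. By \eqref{orders}, the trees in which $v$ is a leaf
form a subcomplex. For such a tree $\tau$, define
$\pi(\tau)\in\T(S\setminus v)$ by deleting $v$ and its edge. If this leaves a
black vertex with one incoming edge, erase that vertex and join its two edges.
The relations ``below'' and ``left of'' among the other labels are unchanged.

\begin{lem}\label{leaf}
Let $L'$ be a subcomplex of $\K(S\setminus v)$ and let $J\subset S\setminus v$.
Let $L$ be the set of trees $\tau$ such that $v$ is a leaf, $\pi(\tau)\in L'$,
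and every $u\in J$ is left of $v$. Then $L$ is a subcomplex, and it collapses
onto a copy of $L'$.
\end{lem}

\begin{proof}
Suppose that $\tau=\sigma/e$ and that $v$ is a leaf of $\tau$. Then $e$ is not
the edge of $v$. Let $w$ be the vertex of $\sigma$ to which $v$ is attached. If
$w$ is black, $|w|=2$ and $e$ is incident to $w$, then $\pi(\tau)=\pi(\sigma)$.
In all other cases $\pi(\tau)=\pi(\sigma)/e$. So $\pi$ preserves the order.
With \eqref{orders}, this shows that $L$ is a subcomplex.

Let $\eta\in L'$ have contour \eqref{contour}. The fibre $\pi^{-1}(\eta)$
consists of the trees $\eta[\alpha_l]$, in which $v$ is attached in the angle
$\alpha_l$, and the trees $\eta[s_l]$, in which $v$ is attached on the side
$s_l$ of an edge by means of a new black vertex. By the first paragraph, the
order relations in the fibre are exactly
\[
\eta[s_0]<\eta[\alpha_1]>\eta[s_1]<\dots<\eta[\alpha_N]>\eta[s_N].
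\]
A label $u$ is left of $v$ if and only if $v$ is attached on the right side of
the outgoing edge of $u$ or later in the contour. So $L$ meets the fibre in a
final segment $\eta[s_k],\eta[\alpha_{k+1}],\dots,\eta[s_N]$ with
$0\le k\le N$.

The last tree $\eta^+=\eta[s_N]$ consists of a black vertex carrying $\eta$ on
the left and $v$ on the right. Its faces are the $\zeta^+$ with $\zeta\le\eta$.
Hence the trees $\eta^+$ form a subcomplex of $L$ isomorphic to $L'$.

Now go through the $\eta\in L'$ in order of decreasing dimension. For each of
them, remove the pairs $(\eta[s_l],\eta[\alpha_{l+1}])$ for $l=k,\dots,N-1$ in
turn. When such a pair is reached, the only tree remaining over any
$\zeta>\eta$ is $\zeta^+$, which does not have $\eta[s_l]$ as a face. So
$\eta[\alpha_{l+1}]$ is the only remaining tree with $\eta[s_l]$ as a proper
face, and the removal is an elementary collapse. At the end only the $\eta^+$
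remain.
\end{proof}

\subsection{Trees compatible with a connected set}

\begin{lem}\label{key}
Let $X\subset F(S)$ be nonempty and connected. If the subcomplex
$L(X)=\{\tau:X\subset V_\tau\}$ is nonempty, then it collapses to a point.
\end{lem}

\begin{proof}
We use induction on $|S|$. For $|S|=1$ there is only one tree. Write $i\ll j$
if $y_i<y_j$ at all points of $X$. Draw an arrow $i\to j$ if $y_i=y_j$ and
$x_i<x_j$ at some point of $X$. By definition, $\tau\in L(X)$ if and only if
\[
\text{(A)}\quad i\text{ below }j\ \Longrightarrow\ i\ll j,
\qquad\qquad
\text{(B)}\quad i\to j\ \Longrightarrow\ i\text{ left of }j .
\]
As $X$ is connected, two labels which are not joined by an arrow are comparable
under $\ll$. As some tree satisfies (B), the arrows form no directed cycle.
Thus there are sinks, that is, labels without outgoing arrows, and they are
totally ordered by $\ll$. Let $v$ be the greatest sink. We claim:
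\begin{equation}\label{sink}
\text{if $u\ne v$ has no directed path to $v$, then $u\ll v$.}
\end{equation}
To see this, follow arrows $u=u_0\to\dots\to u_r$ to a sink. No $u_l$ equals
$v$ or is joined to $v$ by an arrow, so each is comparable with $v$ under
$\ll$. We have $u_r\ll v$ by the choice of $v$. The relation
$u_{l+1}\ll v\ll u_l$ is impossible, since $u_l$ and $u_{l+1}$ have the same
height somewhere in $X$. Going back along the path gives $u\ll v$.

Let $X'\subset F(S\setminus v)$ be the projection of $X$. It is connected and
defines the same relations $\ll$ and $\to$ on $S\setminus v$. We show that
$L(X)$ is the complex $L$ of Lemma \ref{leaf} for $L'=L(X')$ and
$J=\{u:u\to v\}$.

Let $\tau\in L(X)$. By \eqref{sink} and (B), every label $u\neq v$ is left of
$v$ or satisfies $u\ll v$. In neither case is $v$ below $u$, in the second
because of (A). So $v$ is a leaf, and $\tau\in L$. Conversely, let $\tau\in L$.
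Then (B) holds because $v$ is a sink, and (A) holds for the pairs which do not
involve $v$. The leaf $v$ is below no label. If $u$ is below $v$, then $u$ is
not left of $v$, so by (B) it has no directed path to $v$. Then \eqref{sink}
gives $u\ll v$. Hence $\tau\in L(X)$.

In particular $L(X')$ is nonempty. Lemma \ref{leaf} and the induction
hypothesis finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pcollapse}]
We have $L[Y]=L(X)$ for $X=\bigcup_{c\in Y}[c]$. Each $[c]$ is convex and
contains the configuration of centres of $c$, and these configurations form a
connected set. So $X$ is connected and Lemma \ref{key} applies.
\end{proof}

\subsection{The comparison}
We use two general facts. The first is the theorem on small simplices
\cite[Tag 012H]{L}: for an open cover $\{U\}$ of a space $Z$, the inclusion
$\bigcup_U|\Sing U|\subset|\Sing Z|$ is a homotopy equivalence. The second is
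the following standard lemma.

\begin{lem}\label{fibres}
Let $P,Q$ be CW complexes, one of them finite, and let $E\subset P\times Q$ be
a subcomplex. For an open cell $e$ of $P$, write the part of $E$ over $e$ as
$e\times Q_e$. If all the subcomplexes $Q_e$ are contractible, then $E\to P$ is
a homotopy equivalence.
\end{lem}

\begin{proof}
The part of $E$ over the $q$--skeleton arises from the part over the
$(q-1)$--skeleton by attaching $I^q\times Q_e$ along $\partial I^q\times Q_e$
for each $q$--cell $e$. These spaces project to $I^q$ and $\partial I^q$ by
homotopy equivalences. By induction and the gluing lemma, the projection is a
homotopy equivalence over each skeleton. Hence it is a weak equivalence, and
Whitehead's theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pcompare}]
Since $U_\tau\subset U_\sigma$ for $\sigma\le\tau$, the cells of $E(S)$ are
indexed by the pairs $(\tau,s)$ in which $s$ is a nondegenerate singular
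simplex with image in $U_\tau$. The fibre over the open cell of $\tau$ is
$|\Sing U_\tau|$, which is contractible by Proposition \ref{pcover}. The second
projection has image $\bigcup_\tau|\Sing U_\tau|$. Over an open cell $s$ of
this image the fibre is the nonempty complex $L[\operatorname{im}s]$, which is
contractible by Proposition \ref{pcollapse}. By Lemma \ref{fibres} and the
theorem on small simplices, both projections are homotopy equivalences.

The cellular chains of $|\Sing D|$ are $C_*(D)$, which is an operad by means of
the shuffle map. We have
\[
CC_*(E(S))=\bigoplus_{\tau\in\T(S)}\tau\otimes C_*(U_\tau)\ \subset\
\M(S)\otimes C_*(D(S)).
\]
The right hand side is a dg--operad under composition in each factor. The left
hand side contains the unit and is preserved by relabelling. It is closed under
composition, since $U_\tau\circ_aU_{\tau'}\subset U_\rho$ for every summand
$\rho$ of $\tau\circ_a\tau'$. So it is a dg--suboperad. The projections induce
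the restrictions of $\mathrm{id}\otimes\eps$ and $\eps\otimes\mathrm{id}$,
where $\eps$ also denotes the augmentation of singular chains. Both
augmentations are multiplicative under composition, so these maps are morphisms
of dg--operads.
\end{proof}

\section{The $\Ainf$--Deligne conjecture}\label{deligne}

\subsection{The action}
For a graded module $A$ over a commutative ring, put
\[
\mathfrak g=\prod_{k\ge0}\operatorname{Hom}(A[1]^{\otimes k},A[1]).
\]
The brace $f\{g_1,\dots,g_k\}$ is the sum, with Koszul signs, of all insertions
of $g_1,\dots,g_k$, in this order, into distinct arguments of $f$. An $\Ainf$
structure is an element $m=(m_1,m_2,\dots)\in\mathfrak g$ of cohomological
degree one with $m\{m\}=0$. The Gerstenhaber bracket is
$[f,g]=f\{g\}-(-1)^{|f||g|}g\{f\}$, and the Hochschild complex is
$\mathfrak g[-1]$ with differential given by $[m,-]$.

To evaluate $\tau\in\T(n)$ on cochains $f_1,\dots,f_n$, place $f_i$ at the
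white vertex $i$ and $m$ at every black vertex. Working downwards, give a
vertex which carries $h$ the value $h\{g_1,\dots,g_k\}$, where the $g_l$ are
the values of its incoming branches. Up to the sign coming from the shift,
$\tau(f_1,\dots,f_n)$ is the value of the lowest vertex. Proposition
\ref{paction} says that this rule is compatible with \eqref{M}; see
\cite[\S5]{KS} or \cite[Appendix B]{DW1}.

\begin{rmk}\label{free}
These sources work in characteristic zero, but the construction is integral.
The operad identities hold over $\Z$ because $\M$ is torsion free. An identity
for the action involves finitely many cochains and elements of $A$, so it can
be checked in the $\Ainf$ algebra over $\Z$ freely generated by such
multilinear operations and elements. That algebra has a basis consisting of the
formal composites of the $m_k$ with $k\ge2$, the generators, and the
$m_1$--differentials of the generators. It therefore embeds in its
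rationalization.
\end{rmk}

\subsection{Proof of the Main Theorem}
By Propositions \ref{pcells} and \ref{pcompare}, $\K$ is a cell model for the
little discs with $CC_*(\K)=\M$, and the projections of $E$ are the required
maps. Proposition \ref{paction} gives the action.

The operad $H_*(D)$ is generated by the class of a point in $H_0(D(2))$ and a
generator of $H_1(D(2))\cong\Z$, which stand for the product and the bracket of
a Gerstenhaber algebra \cite{C}. The complex $\K(2)$ is a circle with vertices
$\mu,\mu^{\rm op}$ and edges $\beta,\beta^{\rm op}$. By \eqref{low}, the two
classes correspond to $\mu$ and, for the appropriate orientation, to
$\beta+\beta^{\rm op}$. With the usual signs of the shift, these act as the cup
product $m\{f,g\}$ and the bracket $[f,g]$. So the action on cohomology is the
standard one.

Finally, the trees are precisely the expressions built by insertion from
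$f_1,\dots,f_n$, each used once, and from copies of $m$ which receive at least
two insertions. Thus the cells correspond to the natural operations, which is
minimality in the sense of \cite{KSch}. No cell is redundant, as these
operations are linearly independent. Indeed, fix $k_1,\dots,k_n\ge0$ and take
the algebra of Remark \ref{free} generated by operations $f_i$ of arity $k_i$.
The arity zero component of $\tau(f_1,\dots,f_n)$ vanishes unless each white
vertex $i$ has $k_i$ incoming edges. In that case it is, up to sign, the formal
composite of shape $\tau$, and different trees give different basis elements.
\qed

\appendix
\section{Compositions on the topological level}

In \cite{KSch} the compositions of $\M$ are also induced from maps of spaces,
by gluing weighted arcs on surfaces. The existence of such maps follows quickly
from Propositions \ref{pcover} and \ref{pcollapse}.

\begin{thm}
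There are cellular maps $\circ_a:\K(n)\times\K(n')\to\K(n+n'-1)$ which are
equivariant, unital and associative up to homotopy, and which induce the
compositions of $\M$. The subspaces $E(n)$ are closed under the resulting
compositions of $\K\times|\Sing D|$. Thus both maps in the Main Theorem commute
with the compositions.
\end{thm}

\begin{proof}
Put $L_{\tau,\tau'}=L[U_\tau\circ_aU_{\tau'}]$. By Proposition \ref{pcover}
this complex contains the summands of $\tau\circ_a\tau'$ and grows with $\tau$
and $\tau'$. By Proposition \ref{pcollapse} it is contractible. We construct
$\circ_a$ so that it maps $C(\tau)\times C(\tau')$ into $L_{\tau,\tau'}$, by
induction on $q=\dim\tau+\dim\tau'$. If $n=1$ or $n'=1$ we take the identity.
Relabelling acts freely, so it suffices to treat one cell in each orbit.

For $q=0$ we take the vertex $\tau\circ_a\tau'$. For $q\ge1$, the $q$--skeleton
$Z$ of $L_{\tau,\tau'}$ is $(q-1)$--connected, so the map given on the boundary
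of the cell extends to a map into $Z$. The cellular chain of the extension has
the same boundary as $\tau\circ_a\tau'$. Their difference is a $q$--cycle of
$Z$, and by the Hurewicz theorem it comes from $\pi_q(Z)$. Changing the
extension by this class makes its chain equal to $\tau\circ_a\tau'$.

By construction, $L[Y]\circ_aL[Y']\subset L[Y\circ_aY']$ for all subsets
$Y,Y'$. So both sides of an associativity axiom map
$C(\tau)\times C(\tau')\times C(\tau'')$ into $L[Y]$, where $Y$ is the
corresponding composite of $U_\tau,U_{\tau'},U_{\tau''}$ in $D$. These
complexes are contractible and grow with the three trees. A homotopy between
the two sides can therefore be built cell by cell.

Lastly, let $(x,z)\in C(\tau)\times|\Sing U_\tau|$ and
$(x',z')\in C(\tau')\times|\Sing U_{\tau'}|$. Then $x\circ_ax'\in C(\rho)$ for
some $\rho$ with $U_\tau\circ_aU_{\tau'}\subset U_\rho$. Hence
$z\circ_az'\in|\Sing U_\rho|$, and the composite pair lies in $E$.
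\end{proof}

\begin{thebibliography}{KSch}

\bibitem[B]{B} C.~Berger, \emph{Combinatorial models for real configuration
spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

\bibitem[BF]{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on
cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem[BM]{BM} A.~Beuckelmann and I.~Moerdijk, \emph{A small catalogue of
$E_n$-operads}, arXiv:2212.03842.

\bibitem[BT]{BT} R.~Bott and C.~Taubes, \emph{On the self-linking of knots},
J. Math. Phys. 35 (1994), 5247--5287.

\bibitem[CD]{CD} M.~Carr and S.~Devadoss, \emph{Coxeter complexes and
graph-associahedra}, Topology Appl. 153 (2006), 2155--2168.

\bibitem[C]{C} F.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces,
$n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533,
Springer, 1976.

\bibitem[DTT]{DTT} V.~Dolgushev, D.~Tamarkin and B.~Tsygan, \emph{Proof of
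Swiss cheese version of Deligne's conjecture}, arXiv:0904.2753.

\bibitem[DW1]{DW1} V.~Dolgushev and T.~Willwacher, \emph{Operadic twisting --
with an application to Deligne's conjecture}, J. Pure Appl. Algebra 219 (2015);
arXiv:1207.2180.

\bibitem[DW2]{DW2} V.~Dolgushev and T.~Willwacher, \emph{A direct computation
of the cohomology of the braces operad}, Forum Math. 29 (2017);
arXiv:1411.1685.

\bibitem[Do]{Do} C.~H.~Dowker, \emph{Homology groups of relations}, Ann. of
Math. 56 (1952), 84--95.

\bibitem[FN]{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math.
Scand. 10 (1962), 111--118.

\bibitem[G]{G} M.~Gerstenhaber, \emph{The cohomology structure of an
associative ring}, Ann. of Math. 78 (1963), 267--288.

\bibitem[K1]{K1} R.~M.~Kaufmann, \emph{On several varieties of cacti and their
relations}, Algebr. Geom. Topol. 5 (2005), 237--300.

\bibitem[K2]{K2} R.~M.~Kaufmann, \emph{On spineless cacti, Deligne's conjecture
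and Connes--Kreimer's Hopf algebra}, Topology 46 (2007), 39--88.

\bibitem[KSch]{KSch} R.~M.~Kaufmann and R.~Schwell, \emph{Associahedra,
cyclohedra and a topological solution to the $A_\infty$ Deligne conjecture},
Adv. Math. 223 (2010), 2166--2199; arXiv:0710.3967.

\bibitem[KZ]{KZ} R.~M.~Kaufmann and Y.~Zhang, \emph{Permutahedral structures of
$E_2$ operads}, arXiv:1602.08247.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Deformations of algebras
over operads and the Deligne conjecture}, Conf\'erence Mosh\'e Flato 1999,
Vol.~I, Kluwer, 2000, 255--307; arXiv:math/0001151.

\bibitem[L]{L} J.~Lurie, \emph{Kerodon}, \texttt{https://kerodon.net/tag/012H}.

\bibitem[MS]{MS} J.~E.~McClure and J.~H.~Smith, \emph{Multivariable cochain
operations and little $n$-cubes}, J. Amer. Math. Soc. 16 (2003), 681--704.

\bibitem[S]{S} P.~Salvatore, \emph{A cell decomposition of the Fulton
MacPherson operad}, arXiv:1906.07694.

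\bibitem[St]{St} J.~Stasheff, \emph{Homotopy associativity of $H$-spaces. I},
Trans. Amer. Math. Soc. 108 (1963), 275--292.

\end{thebibliography}

\end{document}
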